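\documentclass[prd,preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kmin}{k_{\min}}
\newcommand{\kmax}{k_{\max}}
\newcommand{\tZ}{\tilde Z}
\newcommand{\tW}{\tilde W}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}


\title{A finite band of relic gravitational waves fixes\\
the expansion history after inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that the transfer function of inflationary gravitational waves,
measured with finite accuracy in a finite band and without any phase
information, fixes the expansion history of the corresponding epoch for an
arbitrary time-dependent equation of state with $-1/3<w_-\le w\le w_+$.
If two histories fit it to a relative accuracy $\eps$ between $f_{\min}$ and
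$f_{\max}$, their Hubble rates agree up to a constant times
$\sqrt{\eps}+f/f_{\max}+(f_{\min}/f)^\gamma$, where $f$ is the frequency then
entering the horizon and $\gamma=(5+3w_+)/(1+3w_+)$.
None of the three exponents can be improved.
The reheat temperature and the entropy increase factor follow without a model
of reheating, with a noise error that is linear in $\eps$ up to a logarithm.
\end{abstract}

\maketitle

The abundances of baryons, dark matter and gravitinos all depend on how the
Universe expanded between inflation and big-bang nucleosynthesis (BBN), yet this
expansion has never been measured. Gravitational waves from inflation keep a
record of it \cite{seto}. Nakayama, Saito, Suwa, and Yokoyama \cite{NSSY} showed
that a space interferometer such as DECIGO \cite{decigo} could read the reheat
temperature $T_R$ from a bend in their spectrum, and the factor $F$ of later
entropy increase from its height. That inference presupposes a particular
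sequence of eras and a particular form of the transition between them. It leaves
open whether a quite different history could fit the same data.

Here we prove that this cannot happen as long as the expansion decelerates with a
bounded equation of state. Every history that fits the observed band is close to
the true one during the epoch that the band probes, whatever happened before and
after. We also find the optimal dependence of the error on the noise and on the
two edges of the band.

We use the conformal time $\tau$ of a spatially flat Robertson-Walker metric,
with the scale factor $a$ set to unity today. The comoving Hubble rate
$\cH=a'/a=aH$ and the equation of state $w=P/\rho$ are related by
\beq
 \frac{1}{\cH(\tau)}=\int_0^\tau q(s)\,ds,\qquad q\equiv\frac{1+3w}{2}.
 \label{history}
\eeq
We call a history {\it admissible} if it obeys (\ref{history}) for
$0<\tau<\infty$ with $w_-\le w(\tau)\le w_+$, where $-1/3<w_-<w_+$ are fixed
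constants. The function $w(\tau)$ is otherwise arbitrary and need not be
continuous. The choice $w_-=0$, $w_+=1$ covers any succession or mixture of
matter, radiation and kination, with fast field oscillations averaged as usual.
Below, $x\lesssim y$ and $x=O(y)$ mean $|x|\le Cy$ with a constant $C$ depending
only on $w_\pm$, and $x\asymp y$ means $x\lesssim y\lesssim x$. With
$q_\pm=(1+3w_\pm)/2$, Eq.~(\ref{history}) gives
\beq
 \cH\asymp\frac1\tau,\qquad \cH'\lesssim\frac{1}{\tau^2},\qquad
 \left(\frac ts\right)^{1/q_+}\le\frac{a(t)}{a(s)}\le
 \left(\frac ts\right)^{1/q_-}\quad (t\ge s).
 \label{apriori}
\eeq

A tensor mode of wavenumber $k=2\pi f$ leaves inflation frozen outside the
horizon. In the absence of anisotropic stress its evolution is given by the
regular solution of
\beq
 (a^2h')'+k^2a^2h=0,\qquad h(0)=1.
 \label{mode}
\eeq
An interferometer does not see the phase of $h$. It measures the energy
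spectrum
\beq
 \Omega_{GW}(f)=\frac{k^2}{24H_0^2}\,\Delta_h^2(k)\,B^2(k),\qquad
 B^2(k)\equiv\lim_{\tau\to\infty}a^2\left(h^2+\frac{h'^2}{k^2}\right),
 \label{omega}
\eeq
where $\Delta_h^2$ is the primordial spectrum.\footnote{We make the customary
idealizations of continuing the post-inflationary expansion back to $a=0$ and
the radiation era forward to $\tau=\infty$. They affect $B$ by relative amounts
of at most the order of $k/\cH$ at the end of inflation and of $\cH/k$ at BBN,
and these may be counted in the error $\eps$ below.}
As in \cite{NSSY}, we suppose that $\Delta_h^2$ is inferred from B-mode
polarization. The data are then the values of $B^2$ in a band
$\kmin\le k\le\kmax$, with an error that includes the uncertainty in
$\Delta_h^2$.

The standard way to interpret such data is to replace $B(k)$ by the scale factor
$a_{in}$ at which $k=\cH$ \cite{GS,seto}. This leaves an error of order unity
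even for perfect data, since $B^2/a_{in}^2=9/16$, $1$ and $4/\pi$ for $w=0$,
$1/3$ and $1$. Precise analyses therefore rely on templates. The forecasts of
\cite{KNS,KNY} assume the transition produced by perturbative inflaton decay,
and later work has added several eras of constant $w$ \cite{Soman} or an era of
stasis \cite{BB}.

Recently the problem has been studied without templates by means of inverse
scattering. Schmidt and Floerchinger \cite{SF} reconstruct asymptotically static
universes from the spectrum of created particles together with its phase. Ageeva
and Stepanov \cite{AS} show that without the phase there are continuous families
of such universes with the same graviton spectrum, although certain integrals of
the geometry can still be recovered. Our problem escapes this degeneracy in part
because the modes start frozen, which makes (\ref{mode}) a problem on a half
line with spectral density $2/(\pi B^2)$. A half-line formulation has been
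applied to the inflationary stage itself by Mastache and Hurtado \cite{MH}, who
invert it in the Born approximation. For regular half-line problems it is
classical that the complete spectral function determines the potential
\cite{GL,Marchenko}, and stability when it is known below a given energy goes
back to Marchenko and Maslov \cite{MM}. In cosmology, however, the potential
$a''/a$ is unknown and can be as large as $\tau^{-2}$ at both ends, and the
noisy data are missing at low as well as high frequencies.

Our result is the following. {\it Let $a_1$ and $a_2$ be admissible histories
with
\beq
 \left|\ln\frac{B_1^2(k)}{B_2^2(k)}\right|\le\eps
 \qquad\mbox{for}\quad \kmin\le k\le\kmax,
 \label{data}
\eeq
where $0<\eps\le1$. Then at every time in the window
$1/\kmax\le\tau\le1/\kmin$,
\begin{align}
 \left|\ln\frac{a_1(\tau)}{a_2(\tau)}\right|
 &\le C\left[\eps\ln\frac{e}{\eps}+\delta(\tau)\right],\label{mainA}\\
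 \left|\ln\frac{H_1(\tau)}{H_2(\tau)}\right|
 &\le C\left[\sqrt{\eps}+\delta(\tau)\right],\label{mainH}
\end{align}
where $C$ depends only on $w_\pm$ and
\beq
 \delta(\tau)\equiv\frac{1}{\kmax\tau}+(\kmin\tau)^\gamma,\qquad
 \gamma\equiv1+\frac{2}{q_+}=\frac{5+3w_+}{1+3w_+}.
\eeq
None of the three exponents $1/2$, $1$ and $\gamma$ in (\ref{mainH}) can be
raised while the other two are kept.}

Since $|d\ln H/d\ln a|=1+q$ is bounded, (\ref{mainH}) also holds when the two
Hubble rates are compared at the same scale factor $a=a_1(\tau)$. It therefore
fixes the energy density $\rho(a)=3M_G^2H^2$, where $M_G$ is the reduced Planck
mass. We have $\gamma=2$ for $w_+=1$ and $\gamma=3$ for $w_+=1/3$. In
particular, two admissible histories with the same complete spectrum are
identical.

The proof compares the two histories through functions of complex $k$ built from
the solutions of both, an idea taken from the method of spectral mappings
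\cite{FY}. We integrate them around a half disk whose radius lies in the
observed band, so that higher frequencies never enter.

We first estimate the modes of a single history for $y\equiv\Im k\ge0$. Put
\beq
 u=ah,\qquad v=-\frac{ah'}{k},\qquad Z=u-iv,\qquad W=u+iv,
\eeq
so that (\ref{mode}) becomes
\beq
 Z'=-ikZ+\cH W,\qquad W'=ikW+\cH Z.
 \label{dirac}
\eeq
Choose a late time $\tau_f$ and let $(\tZ,\tW)$ be the solution of (\ref{dirac})
that equals $(0,1)$ at $\tau_f$. The Wronskian of the two solutions is constant,
\beq
 Z\tW-W\tZ=Z(\tau_f)\equiv J(k).
\eeq
Every solution satisfies $(|Z|^2-|W|^2)'=2y(|Z|^2+|W|^2)\ge0$, and $Z$ and $W$
vanish as $\tau\to0$. Hence $|W|\le|Z|\ne0$ for $\tau>0$, and $|\tZ|<|\tW|$ for
$\tau\le\tau_f$. The ratios $b=W/Z$ and $c=\tZ/\tW$ thus have modulus at most
one, and they obey
\begin{align}
 b'&=2ikb+\cH(1-b^2), & (\ln Z)'&=-ik+\cH b,\label{ricb}\\
 c'&=-2ikc+\cH(1-c^2), & (\ln\tW)'&=ik+\cH c.\label{ricc}
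\end{align}
The first equation gives $2ik\cH b=(\cH b)'-\cH'b-\cH^2(1-b^2)$, and there is a
similar identity for $c$. Integrating with the help of (\ref{apriori}), we find
\beq
 \int_s^t\cH b\,d\tau\lesssim\frac{1}{|k|s},\qquad
 \int_s^t\cH c\,d\tau\lesssim\frac{1}{|k|s}\qquad(s\le t\le\tau_f).
 \label{adiabatic}
\eeq

Outside the horizon we iterate
$h=1-k^2\int_0^\tau ds\,a^{-2}(s)\int_0^s dt\,a^2(t)h(t)$. Because $a$
increases, this shows that $h$ is entire in $k^2$, with
$|h-1|\le\cosh(|k|\tau)-1$ and $|h'|\le|k|\sinh(|k|\tau)$. Using $|Z|\ge|u|$ and
$\cosh1<2$, and then (\ref{ricb})--(\ref{adiabatic}) from the time $1/|k|$
onward, we obtain
\begin{align}
 |Z|&\asymp a(\tau), & v&\lesssim|k|\tau\,a(\tau) & &(|k|\tau\le1),
 \label{outside}\\
 |Z|&\asymp a(1/|k|)\,e^{y\tau}, & |\tW|&\asymp e^{y(\tau_f-\tau)}
 & &(|k|\tau\ge1).\label{inside}
\end{align}
For real $k>0$ the same equations show that the limit in (\ref{omega}) exists,
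with
\beq
 B(k)\asymp a(1/k),\qquad |J(k)|=B(k)\,e^{O(1/k\tau_f)}\quad(k\tau_f\ge1).
 \label{BJ}
\eeq

Off the real axis we need more detail. Let $\sigma\equiv1/(y\tau)$ and
$\tau_f\ge2\tau$, and write the equations for $b$ and $c$ as
\begin{align}
 b(\tau)&=e^{ik\tau}b(\tau/2)
 +\int_{\tau/2}^{\tau}e^{2ik(\tau-s)}\cH(1-b^2)\,ds,\label{intb}\\
 c(\tau)&=e^{2ik(t-\tau)}c(t)
 -\int_{\tau}^{t}e^{2ik(s-\tau)}\cH(1-c^2)\,ds.\label{intc}
\end{align}
Equation (\ref{intb}), and (\ref{intc}) with $t=\tau_f$, give $b,c\lesssim\sigma$
at all times. On $\tau/2\le s\le2\tau$ both $\cH(1-b^2)$ and $\cH(1-c^2)$
therefore equal $\cH(\tau)+O(|s-\tau|/\tau^2+\sigma/\tau)$. We insert this in
(\ref{intb}), and in (\ref{intc}) with $t=2\tau$. As
$\sigma e^{-1/\sigma}\lesssim\sigma^2$, the result is
\beq
 b=\frac{i\cH}{2k}+O(\sigma^2),\qquad c=-\frac{i\cH}{2k}+O(\sigma^2).
 \label{bc}
\eeq
For $|k|\tau\ge1$ we also have, from (\ref{inside}),
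\beq
 \xi\equiv\frac{1}{1-bc}=\frac{Z\tW}{J}\lesssim1,\qquad
 \xi-1=bc\,\xi\lesssim\min(\sigma,\sigma^2).
 \label{xi}
\eeq

Next we connect the modes with the data. The functions
\beq
 \alpha=\frac{\tW+\tZ}{J},\qquad \beta=\frac{\tW-\tZ}{J}
\eeq
are analytic in the closed upper half plane, because $J$ has no zeros there. At
$k=0$ we have $u=a(\tau)$, $v=0$ and $\beta=1/a(\tau)$. For real $k$, the pair
$(\tW^*,\tZ^*)$ is the solution of (\ref{dirac}) that equals $(1,0)$ at
$\tau_f$, so that $Z=J\tW^*+J^*\tZ$. Taking real and imaginary parts gives
\beq
 \Re\alpha=mu,\qquad \Im\beta=mv,\qquad m(k)\equiv|J(k)|^{-2}.
 \label{jump}
\eeq

Now take two histories and a fixed $\tau$ in the window. By (\ref{data}) and
(\ref{BJ}) we may choose $\tau_f\ge2/\kmin$ so large that
$|\ln(m_1/m_2)|\le2\eps$ throughout the band. Define
\begin{align}
 D&=u_1\beta_2-iv_2\alpha_1,\\
 N&=ik(u_1\alpha_2-u_2\alpha_1)-k(v_1\beta_2-v_2\beta_1).
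\end{align}
Their values at the origin are $D(0)=a_1/a_2$ and $N(0)=0$. On the real axis
(\ref{jump}) gives
\beq
 \Im D=u_1v_2\,(m_2-m_1),\qquad
 \Im N=k\,(u_1u_2-v_1v_2)(m_2-m_1),
 \label{imag}
\eeq
so that both imaginary parts are proportional to the difference of the spectra.

Let $\kappa$ be any wavenumber with $1/\tau\le\kappa\le\kmax$, and consider the
arc $k=\kappa e^{i\theta}$, $0<\theta<\pi$. Since $\kappa$ is in the band,
(\ref{inside}) and (\ref{BJ}) show that $X\equiv Z_1/Z_2$ satisfies
\beq
 |X|\asymp\frac{B_1(\kappa)}{B_2(\kappa)}\asymp1
\eeq
on the whole arc. Substituting $u=Z(1+b)/2$, $v=iZ(1-b)/2$,
$\alpha=(1+c)\xi/Z$ and $\beta=(1-c)\xi/Z$, and using (\ref{bc}) and
(\ref{xi}), we find there
\begin{align}
 D&=\tfrac12X(1+b_1)(1-c_2)\xi_2+\tfrac12X^{-1}(1-b_2)(1+c_1)\xi_1\nonumber\\
  &=\tfrac12(X+X^{-1})+O(\sigma),\label{Darc}\\
 N&=ik\left[X(b_1+c_2)\xi_2-X^{-1}(b_2+c_1)\xi_1\right]\nonumber\\
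  &=-\tfrac12(\cH_1-\cH_2)(X+X^{-1})+O(\kappa\sigma^2).\label{Narc}
\end{align}
The function $X$ depends on the unobserved part of the spectrum and need not be
close to unity. What matters is that it enters (\ref{Darc}) and (\ref{Narc}) in
the same combination.

The errors in these two expansions diverge at the ends of the arc. We remove the
divergence with a weight of Carleman's type,
\beq
 \omega(k)=\left(1-\frac{k^2}{\kappa^2}\right)^2 .
\eeq
On the arc $|\omega|=4\sin^2\theta$, so that $|\omega|\sigma\le4/(\kappa\tau)$
and $|\omega|\sigma^2=4/(\kappa\tau)^2$. Each of $\Phi=D,N,X$ is analytic in the
closed upper half plane and has the symmetry $\Phi(-k^*)=\Phi(k)^*$. Cauchy's
theorem for $\omega\Phi/k$ on the half disk, indented at the origin, then reads
\beq
 \Phi(0)=\frac1\pi\int_0^\pi\omega\Phi\,d\theta
 +\frac2\pi\int_0^\kappa\omega\,\Im\Phi\,\frac{dk}{k},
\eeq
where the first integral is along the arc. Applying it to $D$ and $N$, we obtain
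\begin{align}
 \frac{a_1}{a_2}&=\lambda+\frac2\pi\int_0^\kappa\omega\,u_1v_2\,(m_2-m_1)
 \frac{dk}{k}+O\!\left(\frac{1}{\kappa\tau}\right),\label{idA}\\
 \lambda(\cH_1-\cH_2)&=\frac2\pi\int_0^\kappa\omega\,(u_1u_2-v_1v_2)(m_2-m_1)\,dk
 +O\!\left(\frac{1}{\kappa\tau^2}\right),\label{idH}
\end{align}
with the real number
$\lambda\equiv(2\pi)^{-1}\int_0^\pi\omega\,(X+X^{-1})\,d\theta$. This number is
unchanged when the two histories are exchanged.

It remains to bound the integrals over real $k$. Because $1/\tau$ is in the
band, (\ref{BJ}) gives $a_1(\tau)\asymp a_2(\tau)$. Inside the band,
(\ref{outside}) and (\ref{inside}) give $|Z_j|^2m_j\lesssim1$, and we have
$m_2-m_1\lesssim\eps\sqrt{m_1m_2}$. Below the band we know nothing about the
spectra. There, however, $|Z_j|\asymp a_j(\tau)$ and
$|J_j|\asymp a_j(\min\{1/k,\tau_f\})\ge a_j(1/\kmin)$, so that (\ref{apriori})
gives $|Z_j|^2m_j\lesssim(\kmin\tau)^{2/q_+}$. Therefore
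\beq
 |Z_1Z_2|\,|m_2-m_1|\lesssim
 \begin{cases}
  \eps & (\kmin\le k\le\kappa),\\
  (\kmin\tau)^{2/q_+} & (0<k<\kmin).
 \end{cases}
\eeq
Moreover $|u_1u_2-v_1v_2|\le|Z_1Z_2|$ and
$u_1v_2/k\lesssim|Z_1Z_2|\min(\tau,1/k)$. Equation (\ref{idA}) and its
counterpart with the histories exchanged thus become
\beq
 \frac{a_1}{a_2}=\lambda+O(\eta),\qquad \frac{a_2}{a_1}=\lambda+O(\eta),\qquad
 \eta\equiv\eps\ln(e\kappa\tau)+\frac{1}{\kappa\tau}+(\kmin\tau)^\gamma .
\eeq
Their difference gives $\ln(a_1/a_2)\lesssim\eta$, and hence
$\lambda=1+O(\eta)$. The choice $\kappa\tau=\min(\kmax\tau,1/\eps)$ proves
(\ref{mainA}). Since $\tau\cH_j\asymp1$ and $\ln(e\kappa\tau)\le\kappa\tau$,
Eq.~(\ref{idH}) now gives
\beq
 \ln\frac{\cH_1}{\cH_2}\lesssim
 \eps\kappa\tau+\frac{1}{\kappa\tau}+(\kmin\tau)^\gamma .
\eeq
The choice $\kappa\tau=\min(\kmax\tau,\eps^{-1/2})$, together with $H=\cH/a$ and
(\ref{mainA}), proves (\ref{mainH}).

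Two examples show that the exponents are optimal. In both we take $a_2=\tau^p$
with $q_-<1/p<q_+$, in arbitrary units, and a small fixed $\mu>0$. Implied
constants may now depend on these choices.

The first example is a brief change of the equation of state,
\beq
 a_1=a_2e^{\psi},\qquad
 \psi(\tau)=\mu\ell^2\chi\!\left(\frac{\tau-1}{\ell}\right),\qquad \ell\ll1,
\eeq
where $\chi$ is smooth and supported in $[-1,1]$, with $\chi(0)=0$ and
$\chi'(0)=1$. This changes $q$ by $O(\mu)$, so $a_1$ is admissible. At $\tau=1$
the scale factors coincide, while $\ln(H_1/H_2)\asymp\ell$. For real $k$ the
pair $(u_2,v_2)$ obeys $u'=\cH_2u-kv$, $v'=ku-\cH_2v$, whose propagator across
the feature is bounded uniformly in $k$. The pair $(u_1,v_1)$ obeys the same
system up to coefficients of size $|\psi'|$, whose integral is $O(\ell^2)$. The
pair $(e^{-\psi}u_1,e^{\psi}v_1)$ obeys it up to coefficients of size
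$k|\psi|$, whose integral is $O(k\ell^3)$. After the feature the two modes
therefore differ by $O(\ell^2\min\{1,k\ell\})|Z_2|$. Their difference is a real
solution, for which $|b|=1$. By (\ref{ricb}) and (\ref{adiabatic}) its amplitude
later grows by at most a constant times $\max\{1,a_2(1/k)/a_2(1)\}$, which is
comparable to the growth of $|Z_2|$ itself. Hence (\ref{data}) holds with
\beq
 \eps\lesssim\ell^2\min(1,\kmax\ell)
\eeq
for any $\kmin$. Letting $\kmin\to0$, $\kmax\to\infty$ and then $\ell\to0$ shows
that the exponent $1/2$ cannot be raised. If instead $\kmax=\ell^{\nu-1}$ with a
small $\nu>0$, then $\sqrt\eps=o(\ell)$, so the exponent of $1/(\kmax\tau)$
cannot exceed $1/(1-\nu)$. As $\nu$ is arbitrary, it cannot exceed one.

The second example uses the double commutation transformation \cite{GL,GT}. With
$I(\tau)=\int_0^\tau a_2^2\,ds$, substitution in (\ref{mode}) shows that
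\beq
 \hat a=\frac{a_2}{1+\mu I},\qquad
 \hat h=(1+\mu I)h_2-\mu\int_0^\tau a_2^2h_2\,ds
\eeq
are again a history and its mode function. We have $\hat v=v_2$ and
$\hat u=u_2-\mu a_2^2v_2/[k(1+\mu I)]$, and the last term vanishes as
$\tau\to\infty$. Thus $\hat B=B_2$ for every $k>0$. The history $\hat a$
eventually contracts, which shows that some restriction on $w$ is needed even for
uniqueness. We make it admissible by taking $a_1=a_2/(1+\mu\vartheta I)$, where
$\vartheta(\tau)$ is a smooth cutoff equal to $1$ for $\tau\le1$ and to $0$ for
$\tau\ge2$.

In the equation $u''+(k^2-a''/a)u=0$, the potentials of $a_1$ and $\hat a$
coincide for $\tau\le1$. For $\tau\ge1$ both are smooth, with $j$th derivatives
of order $\tau^{-2-j}$. For any $n$, the coefficients of $u$ in a WKB basis of
sufficiently high order are then constant on $\tau\ge1$ up to relative errors
$O(k^{-n})$ \cite{Olver}. This basis is built locally from the potential, so the
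two histories have the same coefficients at $\tau=1$. It follows that
$B_1/B_2=1+O(k^{-n})$ at large $k$. At $\tau\ll1$, on the other hand,
$\ln(H_1/H_2)$ equals $-\mu(1+1/p)I$ to leading order at equal times, and twice
this at equal scale factors. Both are of order $\tau^{2p+1}$. Take
$\kmin=\tau^{-\nu}$ and $\kmax\to\infty$, so that $\eps$ is smaller than any
power of $\tau$. The exponent of $\kmin\tau$ then cannot exceed
$(2p+1)/(1-\nu)$, which tends to $\gamma$ as $\nu\to0$ and $p\to1/q_+$. This
completes the proof.

We now turn to the thermal history. For any admissible history, and any times
$\tau_r$ and $\tau_m$, define
\beq
 \cE_r=3M_G^2\left[\frac{a(2\tau_r)-a(\tau_r)}{\tau_r}\right]^2,\qquad
 \cE_m=12M_G^2\left[\frac{\sqrt{a(2\tau_m)}-\sqrt{a(\tau_m)}}{\tau_m}\right]^2 .
\eeq
If $w=1/3$ on $[\tau_r,2\tau_r]$, then $a$ is linear in $\tau$ and $\cE_r$ is the
constant $\rho a^4$ of that era. If $w=0$ on $[\tau_m,2\tau_m]$, then $\sqrt a$
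is linear and $\cE_m$ is the constant $\rho a^3$. Since
$a(2\tau)/a(\tau)\ge2^{1/q_+}$, the differences involve no dangerous
cancellation. When the intervals lie in the window, (\ref{mainA}) therefore
shows that any admissible fit to the data gives the true $\ln\cE_r$ and
$\ln\cE_m$ up to
\beq
 O\!\left(\eps\ln\frac e\eps+\delta\right),
 \label{error}
\eeq
with $\delta$ evaluated at $\tau_r$ or $\tau_m$.

For radiation in equilibrium, $\rho=\zeta^4T^4$ with
$\zeta=(\pi^2g_*/30)^{1/4}$, and the comoving entropy is
$\frac43\zeta\cE_r^{3/4}$. We define $T_R$ by the density at which the laws
$\cE_m/a^3$ and $\cE_r/a^4$ intersect, a definition that does not refer to the
shape of the transition. With $s_0$ the present entropy density, we have
\beq
 F=\frac{3s_0}{4\zeta\cE_r^{3/4}},\qquad
 T_R=\frac{\cE_m}{\zeta\cE_r^{3/4}},\qquad
 \frac{T_R}{F}=\frac{4\cE_m}{3s_0}.
 \label{thermal}
\eeq
What can be learned depends on which eras fall in the window. The cases
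{\bf (a)}--{\bf (c)} below are those of \cite{NSSY}, now freed from any model of
the transition and of the unobserved eras, while {\bf (d)} lies outside their
classification.

{\bf Case (a)} The window contains only the radiation era after reheating: For
given $g_*$, the factor $F$ is fixed to the accuracy (\ref{error}). It counts
all entropy produced later, however many episodes were involved.

{\bf Case (b)} The window contains part of the field oscillation era and part of
the ensuing radiation era: Both $T_R$ and $F$ are fixed to the accuracy
(\ref{error}). The transition need not be a perturbative decay, and its profile
$\rho(a)$ is itself fixed to the accuracy (\ref{mainH}).

{\bf Case (c)} The window contains only the field oscillation era: The ratio
$T_R/F$, which controls the thermal gravitino abundance, is fixed to the
accuracy (\ref{error}), and $g_*$ drops out.

{\bf Case (d)} The window contains anything else, such as kination, stasis or the
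decay of a second field: The function $\rho(a)$ is still fixed by (\ref{mainH}).
Because $d\ln\rho/d\ln a=-3(1+w)$, the mean of $w$ over $\Delta N$ $e$-folds is
known up to $O[(\sqrt\eps+\delta)/\Delta N]$, with $\delta$ taken at the ends of
the interval. The instantaneous value of $w$ cannot be recovered in this
generality, since in the first example it changes by a fixed amount while
$\eps\to0$.

The scope of these statements should be kept in mind. They exclude a second
period of acceleration, such as thermal inflation, and they require the shape of
$\Delta_h^2$ in the band. If only its normalization is unknown, the effect is a
constant rescaling of $a$, so that $\cH(\tau)$ and the mean equation of state
remain determined. Finally, we have not evaluated the constant $C$. The result
gives the optimal scaling of the error with noise and bandwidth, but it is not a
numerical forecast for a particular detector.

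In conclusion, the energy spectrum of relic gravitational waves in a finite band
determines the expansion history of the corresponding epoch, uniformly over all
admissible histories and with optimal error exponents for the Hubble rate. The
reheat temperature and the entropy increase factor are two numbers derived from
this history. A space interferometer of sufficient accuracy and bandwidth can
therefore test the assumed picture of reheating as well as measure its
parameters.

\end{document}
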